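# The semistable strong renewal theorem by dominated convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kevei and Terhesiu proved a strong renewal theorem for nonnegative random variables in the domain of geometric partial attraction of a semistable law of index $\alpha\in(1/2,1]$. We give a short proof that uses no local limit theorem, large deviation bound or oscillatory estimate. After one differentiation, the rescaled Laplace transform of the renewal measure has an integrable majorant, and dominated convergence gives the result. The argument covers the arithmetic and nonarithmetic cases and the endpoint $\alpha=1$. It also applies beyond the semistable class.

## 1. Introduction

Let $X\ge0$ have law $F$, with $P(X>0)>0$. Put
$$\overline F(x)=P(X>x),\qquad m(x)=\int_0^x\overline F(s)\,ds,\qquad U=\sum_{k\ge0}F^{*k}.$$
We treat two cases together.

* **Arithmetic case.** $X$ is integer valued and its support has greatest common divisor 1. Then $y$ runs through the positive integers, and $u(y)=U(\{y\})$.
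* **Nonarithmetic case.** $X$ is not concentrated on any $d\mathbb Z$. Then $h>0$ is fixed but arbitrary, and $u(y)=U((y-h,y+h])/(2h)$.

### 1.1 The theorem

The semistable setting of [KT] has the following data:

* an index $\alpha$ and a function $B(x)=x^\alpha/\ell(x)$, with $\ell$ slowly varying;
* integers $0=k_0<k_1<\cdots$ with $k_{n+1}/k_n\to c>1$;
* norming constants $A_k\to\infty$ with $B(A_k)\sim k$, where we write $a_n=A_{k_n}$;
* a right-continuous function $M$ on $(0,\infty)$, bounded away from $0$ and $\infty$, such that $M(c^{1/\alpha}x)=M(x)$ and $x^{-\alpha}M(x)$ is nonincreasing.

We assume
$$k_n\overline F(a_nx)\to x^{-\alpha}M(x)\quad\text{at every continuity point $x$ of $M$.}\tag{S}$$

In [KT] the hypothesis is written as $\overline F(x)=[M(\delta(x))+h_R(x)]/B(x)$. Here $\delta(x)=x/a_j$ for $a_j\le x<a_{j+1}$, and $h_R(a_nx)\to0$ at continuity points of $M$. This implies (S). Indeed, $k_n/B(a_nx)\to x^{-\alpha}$, and since $a_{n+1}/a_n\to c^{1/\alpha}$, every limit point of $\delta(a_nx)$ has the form $xc^{j/\alpha}$ with $j\in\mathbb Z$.

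Put $\gamma(x)=x/k_n$ for $k_{n-1}<x\le k_n$. The convention for small $x$ will play no role. For $\alpha<1$, $\lambda>0$ and $\Re z>0$, put
$$\Psi_\lambda(z)=z\int_0^\infty e^{-zx}x^{-\alpha}M(\lambda^{1/\alpha}x)\,dx.$$
Let $g_\lambda$ be the continuous density of the law with Laplace transform $e^{-\Psi_\lambda}$. We check in Section 3 that these densities exist and are those of the semistable limit laws in [KT].

**Theorem 1** ([KT, Theorems 4–6]). *Assume (S). In both the arithmetic and the nonarithmetic case, the following hold as $y\to\infty$.*

*(a) If $1/2<\alpha<1$, then*
$$y^{1-\alpha}\ell(y)\,u(y)-\alpha\int_0^\infty g_{\gamma(B(y)x^{-\alpha})}(x)\,x^{-\alpha}\,dx\longrightarrow0.$$

*(b) If $\alpha=1$, then $m(y)u(y)\to1$.*

In [KT], part (b) is stated for $EX=\infty$, with the asymptotically equivalent $\int_1^y\overline F$ in place of $m(y)$.

### 1.2 Previous proofs

For regularly varying tails, the theorem is due to Garsia and Lamperti [GL] in the arithmetic case, and to Erickson [E] in the nonarithmetic case and for $\alpha=1$. Their proofs estimate oscillatory Fourier integrals. Caravenna and Doney [CD] derive the regularly varying case with $1/2<\alpha<1$ from the local limit theorems of Gnedenko and Stone and a local large deviation bound. They also give necessary and sufficient conditions when $\alpha\le1/2$. Part (b) is a special case of Uchiyama's results for relatively stable variables; see [U].

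The only proof of (a) that I know is the one in [KT]. It first establishes characteristic function asymptotics and two semistable local limit theorems, the latter using the merging theorem of Csörgő and Megyesi. It then splits $\sum_kF^{*k}$ into three ranges. The small range needs the Garsia–Lamperti oscillatory estimate. The main range needs Riemann sums, smoothness of $g_\lambda$ in $\lambda$, and a lower tail bound for semistable laws. Nonarithmetic lattice laws form a separate case, treated through unique ergodicity of irrational rotations.

### 1.3 What is new

We prove Theorem 1 without these ingredients, by way of a more general statement. Put
$$\Phi(z)=E[1-e^{-zX}],\qquad \Re z\ge0.$$

**Theorem 2.** *Suppose that for some $\beta\in(1/2,1]$ and $C,x_0>0$,*
$$m(y)\le C\,(y/x)^{1-\beta}\,m(x)\qquad(x_0\le x\le y).\tag{H}$$
*Let $y\to\infty$ along a sequence, and let $b_y>0$. Suppose that $b_y\Phi(z/y)\to\Psi(z)$ locally uniformly on $\Re z>0$, with $\Psi(1)>0$. Then, along that sequence and in both cases,*
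$$\frac{y\,u(y)}{b_y}\longrightarrow v(\Psi):=\frac1{2\pi}\int_{\mathbb R}e^{1+it}\,\frac{\Psi'(1+it)}{\Psi(1+it)^2}\,dt.$$
*The integral converges absolutely.*

The idea is that the Laplace transform of $U$ is $1/\Phi$, whereas that of $x\,U(dx)$ is $\Phi'/\Phi^2$. After rescaling, $\Phi'$ is bounded on the line $z=1+it$, and $|\Phi|$ grows at least like $|t|^\beta$. So the second transform is $O(|t|^{-2\beta})$, which is integrable at infinity when $\beta>1/2$.

Several of the devices used are known. Inversion of a differentiated transform on the line $\Re z=1/y$ is used by Sera [Se], following Terhesiu [T], to expand potential densities. In [Se], an expansion of that derivative and an integrability condition are assumed. The point here is that (H) alone supplies a majorant. Test functions with compactly supported Fourier transform are classical in renewal theory; see [B, Chapter 10] and [E]. The lower bound in (9) adapts an argument that [KT] credit to Totik.

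Besides Fourier inversion and Lévy's continuity theorem, we use three textbook facts about a regularly varying function $f$ of index $\rho$ [BGT, §1.5]. They are needed only in Section 3.

* *Uniform convergence:* $f(xy)/f(y)\to x^\rho$ as $y\to\infty$, locally uniformly in $x>0$.
* *Potter's bounds:* for each $\varepsilon>0$ and all large $x\le y$, we have $\frac12(y/x)^{\rho-\varepsilon}\le f(y)/f(x)\le2(y/x)^{\rho+\varepsilon}$.
* *Karamata's theorem:* if $\rho>-1$ and $x_0$ is large, then $\int_{x_0}^xf\sim xf(x)/(\rho+1)$.

## 2. Proof of Theorem 2

**Lemma.** *Assume (H). Let $T=\pi$ in the arithmetic case, and let $T>0$ be arbitrary in the nonarithmetic case. There is $\kappa>0$ such that*
$$\Big|\Phi\Big(\frac{1+it}{y}\Big)\Big|\ge\kappa\,\max(1,|t|)^\beta\,\Phi(1/y)\qquad(y>0,\ |t|\le Ty).$$

*Proof.* Let $H(\theta)=E\min(\theta X,1)=\theta\,m(1/\theta)$. Since $m$ is positive and nondecreasing, we may take $x_0=1/T$ in (H) by enlarging $C$. Then (H) reads
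$$H(r\theta)\ge C^{-1}r^\beta H(\theta)\qquad(r\ge1,\ 0<r\theta\le T).\tag{1}$$

We first bound $\Phi$ on the imaginary axis. Fix $r>1$ with $r^\beta\ge2C$, and let $0<\theta\le T/r$. Put $D(\theta)=E[\theta X;\,\theta X\le1]$. Then
$$2H(\theta)\le H(r\theta)\le H(\theta)+rD(\theta),$$
so $D(\theta)\ge H(\theta)/r$.

For $0<\varepsilon\le1/2$, the quantity $\cos\varepsilon-\cos(x+\varepsilon)$ is at least $x\sin\varepsilon$ on $[0,1]$, and at least $\cos\varepsilon-1$ everywhere. Also $P(\theta X>1)\le H(\theta)$. Hence
$$|\Phi(i\theta)|\ge\Re\big(e^{-i\varepsilon}\Phi(i\theta)\big)=E[\cos\varepsilon-\cos(\theta X+\varepsilon)]\ge\Big(\frac{\sin\varepsilon}{r}-(1-\cos\varepsilon)\Big)H(\theta).$$
The last bracket is positive for small $\varepsilon$. On $[T/r,T]$ the continuous function $\Phi(i\theta)$ has no zero, because a zero would force $X\in(2\pi/\theta)\mathbb Z$ almost surely. Since $H\le1$ and $\Phi(-i\theta)=\overline{\Phi(i\theta)}$, there is $\kappa_1>0$ with
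$$|\Phi(i\theta)|\ge\kappa_1H(|\theta|)\qquad(0<|\theta|\le T).\tag{2}$$

Next, for $s>0$ the definition of $\Phi$ gives
$$|\Phi(s+i\theta)|\ge\Re\Phi(s+i\theta)\ge\Phi(s)\ge|\Phi(s+i\theta)-\Phi(i\theta)|.$$
This proves the lemma for $|t|\le1$. It also shows that $2|\Phi(s+i\theta)|\ge|\Phi(i\theta)|$. For $1\le|t|\le Ty$, we combine this with (2), (1) and $H(s)\ge\Phi(s)$ to get
$$2\Big|\Phi\Big(\frac{1+it}{y}\Big)\Big|\ge\kappa_1H(|t|/y)\ge\frac{\kappa_1}{C}\,|t|^\beta\,\Phi(1/y).\qquad\square$$

*Proof of Theorem 2.* Put $\Phi_y(z)=b_y\Phi(z/y)$ and $w(s)=se^{1-s}$. Summing a geometric series gives
$$\int e^{-zx/y}\,U(dx)=\frac{b_y}{\Phi_y(z)}\qquad(\Re z>0).$$
Differentiate, multiply by $-e^z/b_y$, and set $z=1+it$:
$$\frac1{b_y}\int e^{-it(x-y)/y}\,w(x/y)\,U(dx)=e^z\frac{\Phi_y'(z)}{\Phi_y(z)^2}=:R_y(t).\tag{3}$$
In particular, $w(x/y)\,U(dx)$ is a finite measure.

Since $se^{-s}\le1-e^{-s}$, we have
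$$|\Phi_y'(1+it)|\le b_y\,E[(X/y)e^{-X/y}]\le\Phi_y(1).$$
The lemma therefore gives
$$|R_y(t)|\le\frac{e}{\kappa^2\,\Phi_y(1)}\,\max(1,|t|)^{-2\beta}\qquad(|t|\le Ty).\tag{4}$$
This is an integrable majorant, because $2\beta>1$ and $\Phi_y(1)\to\Psi(1)>0$. The lemma also gives $|\Psi(1+it)|\ge\kappa\Psi(1)>0$. Locally uniform convergence of analytic functions passes to derivatives, so $R_y(t)\to e^z\Psi'(z)/\Psi(z)^2$ for each $t$. By (4), this limit is integrable.

Let $\chi$ be bounded, measurable, continuous at $0$, and zero outside $[-T,T]$. Put $\hat\chi(x)=\frac1{2\pi}\int e^{-i\theta x}\chi(\theta)\,d\theta$. By (3), Fubini's theorem and dominated convergence,
$$\frac{y}{b_y}\int\hat\chi(x-y)\,w(x/y)\,U(dx)=\frac1{2\pi}\int\chi(t/y)R_y(t)\,dt\longrightarrow\chi(0)\,v(\Psi).\tag{5}$$

*Arithmetic case.* Take $\chi=\mathbf 1_{[-\pi,\pi]}$. Then $\hat\chi(0)=1$, and $\hat\chi$ vanishes at all other integers. As $w(1)=1$, the left side of (5) is exactly $yu(y)/b_y$.

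*Nonarithmetic case.* Let $\chi_0(\theta)=(1-h|\theta|)_+$ and
$$K(x)=\hat\chi_0(x)=\frac{h(1-\cos(x/h))}{\pi x^2}.$$
This is a continuous probability density, positive on $[-h,h]$, with characteristic function $\chi_0$. Define finite positive measures $\nu_y$ by
$$\int f\,d\nu_y=\frac y{b_y}\int f(x-y)\,K(x-y)\,w(x/y)\,U(dx).$$
Since $T$ is arbitrary, (5) applies to $\chi=\chi_0(\cdot+\xi)$ for every real $\xi$. For this choice $\hat\chi(x)=e^{i\xi x}K(x)$, so
$$\int e^{i\xi x}\,\nu_y(dx)\to v(\Psi)\,\chi_0(\xi).$$
Taking $\xi=0$ shows that $v(\Psi)\ge0$. By Lévy's continuity theorem, $\nu_y$ converges weakly to $v(\Psi)K(x)\,dx$.

Now take $f=1/K$ on $(-h,h]$ and $f=0$ elsewhere. This function is bounded and has two discontinuities, so $\int f\,d\nu_y\to2h\,v(\Psi)$. Since $w(x/y)\to1$ uniformly for $|x-y|\le h$, we conclude that $yu(y)/b_y\to v(\Psi)$. $\square$

## 3. Proof of Theorem 1

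It remains to check the hypotheses of Theorem 2 and to identify the limit.

Fix a continuity point $x_1$ of $M$. For $a_nx_1\le x<a_{n+1}x_1$ and large $n$, (S) and monotonicity give $\overline F(x)\asymp1/k_n$, while $B(x)\asymp k_n$. Hence
$$\overline F(x)\asymp1/B(x)\qquad(x\to\infty).\tag{6}$$
Also, for $\Re z>0$, Fubini's theorem gives
$$\Phi(z/y)=z\int_0^\infty e^{-zx}\,\overline F(xy)\,dx=\frac{z^2}{y}\int_0^\infty e^{-zx}\,m(xy)\,dx.\tag{7}$$

### Part (a)

**Step 1: applying Theorem 2.** By (6) and Karamata's theorem, $m(x)\asymp x/B(x)$. So Potter's bounds give (H) for any $\beta\in(1/2,\alpha)$.

It suffices to prove (a) along some subsequence of any given sequence $y\to\infty$. We may therefore assume that
$$B(y)/k_n\to\lambda\in(0,\infty)$$
for suitable $n=n(y)$. Then $y/a_n\to\lambda^{1/\alpha}$ by regular variation. By (S) and the monotonicity of $\overline F$,
$$B(y)\overline F(xy)\to x^{-\alpha}M(\lambda^{1/\alpha}x)\quad\text{for almost every }x>0.$$

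Fix $\alpha'\in(\alpha,1)$. For large $y$, the left side is at most a constant times $\max(1,x^{-\alpha'})$. This follows from (6) and Potter's bounds when $xy$ exceeds a large constant, and from $B(y)\le y^{\alpha'}$ otherwise. Dominated convergence in (7) now gives
$$B(y)\,\Phi(z/y)\to\Psi_\lambda(z)\quad\text{locally uniformly on }\Re z>0.\tag{8}$$
By Theorem 2,
$$y^{1-\alpha}\ell(y)\,u(y)=\frac{y\,u(y)}{B(y)}\longrightarrow v(\Psi_\lambda).$$

Relation (8), which holds for real $y$, also identifies the limit laws. If $S_k$ has law $F^{*k}$ and $\gamma(k)\to\lambda$ along a subsequence, then
$$Ee^{-zS_k/A_k}=(1-\Phi(z/A_k))^k\to e^{-\Psi_\lambda(z)}.$$
So our laws are the limits of the uncentred sums, as in [KT, Section 5].

**Step 2: the integral in (a) has the same limit.** Write $z=1+it$ and $\tau=\max(1,|t|)$. We claim that there are $C',\kappa'>0$ such that, for all $\mu>0$ and all real $t$,
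$$|\Psi_\mu'(z)|\le C',\qquad \Re\Psi_\mu(z)\ge\kappa'\tau^\alpha.\tag{9}$$

Indeed, $\Psi_\mu(z)=\int(1-e^{-zx})\,\Lambda_\mu(dx)$, where $\Lambda_\mu((x,\infty))=x^{-\alpha}M(\mu^{1/\alpha}x)$. As before,
$$|\Psi_\mu'(z)|\le\Psi_\mu(1)\le\Gamma(1-\alpha)\sup M.$$
For the second bound, choose $\varepsilon\in(0,1)$ with $\varepsilon^{-\alpha}\inf M-\sup M\ge1$. The interval $(\varepsilon/\tau,1/\tau]$ then has $\Lambda_\mu$-mass at least $\tau^\alpha$. On this interval the nonnegative function $1-e^{-x}\cos tx$ is at least $\min(1-e^{-\varepsilon},1-\cos\varepsilon)$. This proves (9). In particular $e^{-\Psi_\mu(1+it)}$ is integrable in $t$, so the continuous density $g_\mu$ exists.

The definition of $\Psi_\mu$ gives
$$\Psi_{c\mu}=\Psi_\mu,\qquad\Psi_\mu(\zeta)=\mu\,\Psi_1(\mu^{-1/\alpha}\zeta)\quad(\Re\zeta>0).\tag{10}$$
Hence, for $s>0$, the density $p(x)=s^{-1/\alpha}g_{s\mu}(s^{-1/\alpha}x)$ has Laplace transform $e^{-s\Psi_\mu}$. So $xp(x)$ has transform $s\Psi_\mu'e^{-s\Psi_\mu}$. Inverting at $x=1$, as (9) permits, we obtain
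$$s^{-1/\alpha}g_{s\mu}(s^{-1/\alpha})=\frac1{2\pi}\int_{\mathbb R}e^z\,s\,\Psi_\mu'(z)\,e^{-s\Psi_\mu(z)}\,dt.$$

Substitute $x=s^{-1/\alpha}$ in the integral in (a), and put $\mu=\mu(y,s)=\gamma(sB(y))/s$. This gives
$$\alpha\int_0^\infty g_{\gamma(B(y)x^{-\alpha})}(x)\,x^{-\alpha}\,dx=\frac1{2\pi}\int_0^\infty\!\!\int_{\mathbb R}e^z\,s\,\Psi_\mu'(z)\,e^{-s\Psi_\mu(z)}\,dt\,ds.\tag{11}$$

Fix $s$. For large $y$ we have $\mu=B(y)/k_j$, where $k_{j-1}<sB(y)\le k_j$. Since $k_{n+1}/k_n\to c>1$, the difference $j-n$ stays bounded, and $c^{j-n}\mu\to\lambda$. By (10), $\Psi_\mu(z)\to\Psi_\lambda(z)$ and $\Psi_\mu'(z)\to\Psi_\lambda'(z)$.

By (9), the integrand in (11) is bounded by $eC's\,e^{-\kappa's\tau^\alpha}$. The integral of this bound in $s$ is a constant times $\tau^{-2\alpha}$, which is integrable in $t$. By dominated convergence, (11) tends to
$$\frac1{2\pi}\int_{\mathbb R}e^z\,\Psi_\lambda'(z)\int_0^\infty s\,e^{-s\Psi_\lambda(z)}\,ds\,dt=v(\Psi_\lambda).$$
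Together with Step 1, this proves (a). $\square$

### Part (b)

Let $\alpha=1$. By (6) and uniform convergence, there is $\kappa>0$ such that, for each $\varepsilon\in(0,1)$ and all large $y$,
$$m(y)\ge\int_{\varepsilon y}^y\overline F(s)\,ds\ge\kappa\log(1/\varepsilon)\,y\overline F(y).$$
Thus $y\overline F(y)=o(m(y))$. Since $0\le m(ry)-m(y)\le ry\overline F(y)$ for $r\ge1$, the function $m$ is slowly varying. Potter's bounds give (H).

Take $b_y=y/m(y)$. By concavity, $m(xy)/m(y)\le\max(1,x)$. Dominated convergence in (7) gives $b_y\Phi(z/y)\to\Psi(z)=z$ locally uniformly. Now $\Psi'/\Psi^2=z^{-2}$ is the Laplace transform of the function $x\mapsto x$, so inversion at $x=1$ gives $v(\Psi)=1$. Theorem 2 yields $m(y)u(y)\to1$. $\square$

## 4. Remarks

1. **The classical theorems.** If $\overline F\sim1/B$ with $1/2<\alpha<1$, then (S) holds with $M=1$. In that case $\Psi_\lambda(z)=\Gamma(1-\alpha)z^\alpha$ and $v(\Psi_\lambda)=\sin(\pi\alpha)/\pi$, which is the Garsia–Lamperti–Erickson theorem. The second paragraph of the proof of (b) uses only the slow variation of $m$. It therefore also proves Uchiyama's theorem for nonnegative variables, and the finite mean theorems of Blackwell and of Erdős, Feller and Pollard.

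2. **No domain of attraction is needed.** With $b_y=1/\Phi(1/y)$ we have $|b_y\Phi(z/y)|\le2\max(|z|,2)$ on $\Re z>0$. By Montel's theorem, every sequence $y\to\infty$ has a subsequence along which these functions converge, with $\Psi(1)=1$. So under (H) alone, Theorem 2 describes all limit points of $y\,\Phi(1/y)\,u(y)$.

3. **The threshold $1/2$ cannot be lowered.** There are regularly varying tails with $\alpha=1/2$ for which the strong renewal theorem fails [CD]. They satisfy the inequality in (H) for every $\beta<1/2$.

## References

[B] L. Breiman, *Probability*, Addison-Wesley, 1968.

[BGT] N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation*, Cambridge University Press, 1987.

[CD] F. Caravenna and R. Doney, Local large deviations and the strong renewal theorem, *Electron. J. Probab.* 24 (2019), no. 72. arXiv:1612.07635.

[E] K. B. Erickson, Strong renewal theorems with infinite mean, *Trans. Amer. Math. Soc.* 151 (1970), 263–291.

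[GL] A. Garsia and J. Lamperti, A discrete renewal theorem with infinite mean, *Comment. Math. Helv.* 37 (1962/63), 221–234.

[KT] P. Kevei and D. Terhesiu, Strong renewal theorem and local limit theorem in the absence of regular variation, arXiv:2005.11121.

[Se] T. Sera, Higher order approximations in arcsine laws for subordinators, arXiv:2411.16376.

[T] D. Terhesiu, Mixing rates for intermittent maps of high exponent, *Probab. Theory Related Fields* 166 (2016).

[U] K. Uchiyama, A renewal theorem for relatively stable variables, arXiv:1911.10889.
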